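\documentclass[aps,prl]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Bound states of the Klein-Gordon equation with unequal scalar and vector Eckart potentials for arbitrary angular momentum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The bound states of the Klein--Gordon equation with independent scalar and vector Eckart potentials are determined for every angular momentum $\ell$, with no approximation of the centrifugal term. The quantization condition and the wavefunctions are expressed through one explicit sequence of polynomials in the energy. All bound states with $\ell\ge1$ that can be written in closed form are then classified. The standard potential has none. The deformed potential has exactly one such wavefunction, an elementary d-wave.
\end{abstract}

\maketitle

\section{Introduction}

A spinless particle in a field comparable with its rest energy obeys the Klein--Gordon equation,$^{[1]}$ and the solvable cases of this equation serve as reference models for relativistic binding. Much of the work on them assumes equal scalar and vector potentials, $S=V$, for which the squares of the potentials cancel. Rosen--Morse type potentials were treated in this way by Yi \textit{et al}.$^{[2]}$ Ol\u{g}ar, Ko\c{c} and T\"{u}t\"{u}nc\"{u}ler applied supersymmetric quantum mechanics to the s-wave of the standard Eckart potential $V_1\,\mathrm{sech}^2(\alpha r)-V_2\tanh(\alpha r)$.$^{[3]}$ Higher partial waves have been studied with an approximate centrifugal term.$^{[4]}$

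For this potential, polynomial methods do not enforce the boundary condition at the origin.$^{[5]}$ The ground state of Ref.\,[3], for example, does not vanish there. Khodja \textit{et al}.\ imposed the condition and found the levels as the zeros of a hypergeometric function.$^{[6]}$ To our knowledge this is the best exact result for the problem, and it requires $\ell=0$ and $S=V$. Confluent Heun solutions are known for several one-dimensional Klein--Gordon potentials.$^{[7]}$ It is often stated, as in Ref.\,[6], that only the s-wave has a closed solution, but we know of no proof. For other potentials, questions of this kind have been settled by differential Galois theory.$^{[8,9]}$

In this Letter both restrictions are removed. We first obtain the spectrum and the wavefunctions for all $\ell$ and all four coupling constants, Eqs.\,(\ref{quant}) and (\ref{wave}). We then prove that for $\ell\ge1$ the solutions cannot be built from elementary, hypergeometric, Heun or similar functions, apart from one case. That case gives the bound state (\ref{dwave}).

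The first part follows the idea of Jaff\'{e} expansions$^{[10]}$ and of reading connection coefficients from late Taylor coefficients.$^{[11]}$ Setting a late coefficient to zero after a conformal map is also known as a numerical procedure.$^{[12]}$ Here we supply a map that avoids the infinitely many poles of the potential, and we prove convergence with a rate. The second part uses conditions for the absence of logarithms, as in Ref.\,[13] but at a single energy, and a deformation argument related to that of Ref.\,[9].

\section{Laguerre series approach to bound state solution}

With $\hbar=c=1$ and radial wavefunction $R(r)=f(r)/r$, a particle of mass $M$ and energy $E$ satisfies
\begin{equation}
\left\{\frac{d^2}{dr^2}+[E-V(r)]^2-[M+S(r)]^2-\frac{\ell(\ell+1)}{r^2}\right\}f(r)=0 .
\label{kg}
\end{equation}
We take
\begin{equation}
V=V_1(1-T^2)-V_2T,\qquad S=S_1(1-T^2)-S_2T,\qquad T=\tanh(\alpha r-b),
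\label{pot}
\end{equation}
with real parameters and $\alpha>0$. The standard Eckart potential has $b=0$. Other values give the deformed potential of Ref.\,[6], with deformation parameter $e^{2b}$. In the variable $x=\alpha r$, Eq.\,(\ref{kg}) reads
\begin{equation}
f''=\left[\frac{\gamma}{x^2}+Q\right]f,\qquad \gamma=\ell(\ell+1),\qquad
Q=\frac{(M+S)^2-(E-V)^2}{\alpha^2}.
\label{main}
\end{equation}
Here $Q$ is a polynomial in $T$ of degree at most four. As $x\to\infty$ it tends to $k^2$, where
\begin{equation}
k=\alpha^{-1}\sqrt{(M-S_2)^2-(E+V_2)^2}.
\end{equation}
The real interval $|E+V_2|<|M-S_2|$, on which $k>0$, will be called the gap. A bound state is a nonzero square integrable solution with $f(0)=0$ and with $E$ in the gap. Threshold and complex energies are not considered. All estimates in this section are uniform for $E$ in a compact part of the gap, and $u\asymp v$ means that $u/v$ lies between two positive constants.

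Let $Q=\sum_jQ_jx^j$ near the origin. The regular solution is
\begin{equation}
\varphi=\sum_{n\ge0}a_nx^{n+\ell+1},\qquad a_0=1,\quad a_1=0,\quad
n(n+2\ell+1)a_n=\sum_{j=0}^{n-2}Q_ja_{n-2-j},
\label{frob}
\end{equation}
and each $a_n$ is a polynomial in $E$. The convergence of this series is limited by the poles of $T$, at $x=b+i\pi(j+\frac12)$ with $j$ an integer. We therefore introduce a variable $w$ by
\begin{equation}
x=\chi(w)=\frac{\sigma w}{1-w}-\frac12\ln(1-w),\qquad \sigma=\frac13e^{-2|b|},
\label{map}
\end{equation}
which maps $0\le w<1$ monotonically onto $0\le x<\infty$.

Put $\zeta=1/(1-w)$, so that $\chi=\sigma(\zeta-1)+\frac12\ln\zeta$. For $|w|\le1$, $w\ne1$, we have $\mathrm{Re}\,\zeta\ge\frac12$, and hence
\begin{equation}
|\zeta|\le\exp(2\,\mathrm{Re}\,\chi+\sigma).
\label{zeta}
\end{equation}
If $\mathrm{Re}\,\chi=b$, this gives $|\mathrm{Im}\,\chi|\le\sigma|\zeta|+\pi/4\le e^{1/3}/3+\pi/4<\pi/2$. Thus $\chi$ avoids all the poles. It vanishes only at $w=0$, because $\mathrm{Im}\,\chi$ has the sign of $\mathrm{Im}\,\zeta$ and $\chi$ is monotonic for real $\zeta$. It follows that $\varphi(\chi(w))$ is analytic on the closed unit disc except at $w=1$. Equation (\ref{zeta}) also shows that $\mathrm{Re}\,\chi\to+\infty$ as $w\to1$ in the disc.

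The generating function of the Laguerre polynomials gives
\begin{equation}
e^{k\chi(w)}=\sum_{N\ge0}\Lambda_N(k)w^N,\qquad
\Lambda_N(k)=L_N^{(k/2-1)}(-\sigma k)=\sum_{j=0}^N\binom{N+k/2-1}{N-j}\frac{(\sigma k)^j}{j!}.
\label{lag}
\end{equation}
Write this polynomial in $k$ as $\Lambda_N(k)=\sum_j\lambda_{Nj}k^j$. The coefficient of $w^N$ in $\chi^j$ is then $j!\,\lambda_{Nj}$. Substituting Eq.\,(\ref{map}) into Eq.\,(\ref{frob}), we find
\begin{equation}
\varphi(\chi(w))=\sum_{N\ge\ell+1}p_N(E)\,w^N,\qquad
p_N(E)=\sum_{j=\ell+1}^{N}j!\,\lambda_{Nj}\,a_{j-\ell-1}(E).
\label{pN}
\end{equation}
The spectrum will follow from the behaviour of the polynomials $p_N$ at large $N$.

We begin with the size of $\Lambda_N$. Let $\delta=\sqrt{\sigma k/N}$ and $\rho=1-\delta$. Then
\begin{equation}
\rho^{-N}\asymp e^{\sqrt{\sigma kN}},\qquad e^{k\chi(\rho)}\asymp N^{k/4}e^{\sqrt{\sigma kN}}.
\label{sizes}
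\end{equation}
On the circle $w=\rho e^{i\theta}$, $|\theta|\le\pi$, we have $|\zeta|\le1/\delta$ and
\[
\mathrm{Re}\,\zeta=\frac12+\frac{1-\rho^2}{2[\delta^2+4\rho\sin^2(\theta/2)]}.
\]
Hence $\chi(\rho)-\mathrm{Re}\,\chi(w)$ is at least a positive constant times $\min(\theta^2/\delta^3,1/\delta)$. Integration over $\theta$ yields a factor $O(\delta^{3/2})$, so that
\begin{equation}
\rho^{-N}\int_{-\pi}^{\pi}\left|e^{k\chi(\rho e^{i\theta})}\right|d\theta
=O\!\left(N^{(k-3)/4}e^{2\sqrt{\sigma kN}}\right).
\label{circle}
\end{equation}
By Cauchy's formula this bounds $\Lambda_N$ from above. For a lower bound, note that the terms of the finite sum in Eq.\,(\ref{lag}) are positive. By Stirling's formula, each term with $|j-\sqrt{\sigma kN}|\le N^{1/4}$ is of size
\[
(N/j)^{k/2-1}\frac{(\sigma kN)^j}{(j!)^2}\asymp N^{k/4-1}e^{2\sqrt{\sigma kN}}.
\]
Adding these terms, we recover Perron's order of growth, uniformly in $k$:
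\begin{equation}
\Lambda_N(k)\asymp N^{(k-3)/4}e^{2\sqrt{\sigma kN}}.
\label{perron}
\end{equation}

Next we need two solutions in a half-plane $\mathrm{Re}\,x\ge X$, with $X$ large. There $U=\gamma/x^2+Q-k^2$ is $O((\mathrm{Re}\,x)^{-2})$. Iteration of the usual Volterra equation$^{[14]}$
\[
\eta(x)=1+\int_0^\infty\frac{1-e^{-2ky}}{2k}\,U(x+y)\,\eta(x+y)\,dy
\]
gives an analytic solution $f_-=e^{-kx}\eta$ with $\eta=1+O(1/\mathrm{Re}\,x)$. We take $X$ so large that $|\eta-1|\le\frac12$. A second solution is $f_+=2kf_-\int_X^xf_-^{-2}\,dx'$. Integrating first vertically and then horizontally, we obtain
\begin{equation}
f_+=e^{kx}\left[1+O(1/\mathrm{Re}\,x)\right]+O(|x|).
\label{fplus}
\end{equation}
The regular solution decomposes as
\begin{equation}
\varphi=F(E)f_++G(E)f_-,\qquad 2kF=f_-\varphi'-f_-'\varphi ,
\label{jost}
\end{equation}
with $F$ and $G$ analytic on the gap. Up to normalization $F$ is the Jost function, and its zeros are exactly the bound-state energies.

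We can now estimate
\[
p_N-F\Lambda_N=\frac1{2\pi i}\oint\left[\varphi(\chi(w))-Fe^{k\chi(w)}\right]\frac{dw}{w^{N+1}}.
\]
Fix $\theta_0>0$ so small that $\mathrm{Re}\,\chi\ge X$ at all points of the disc with $0<|1-w|\le2\theta_0$, and let $N$ be so large that $\delta<\theta_0$. As the contour we take the boundary of the unit disc with the notch $\{|w|>\rho,\ |\arg w|<\theta_0\}$ removed. The arc on the unit circle contributes $O(1)$. On the three inner sides of the notch the bracket equals $Gf_-+F(f_+-e^{k\chi})$.

The function $f_-$ is analytic and bounded in the notch. Its path can therefore be moved out to the unit circle, and it too contributes $O(1)$. The difference $f_+-e^{k\chi}$ is bounded on the two radial sides. On the inner arc $|\chi|\le\chi(\rho)\asymp\sqrt N$, because the Taylor coefficients of $\chi$ are nonnegative. Applying Eq.\,(\ref{fplus}) separately where $\mathrm{Re}\,\chi$ is above and below $\chi(\rho)/2$, we get
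\[
f_+-e^{k\chi}=O\!\left(N^{-1/2}|e^{k\chi}|\right)+O\!\left(e^{k\chi(\rho)/2}\right).
\]
By Eqs.\,(\ref{sizes})--(\ref{perron}), the integral of this difference over the three sides is $O(N^{-1/2}\Lambda_N)$. Altogether,
\begin{equation}
p_N(E)=F(E)\,\Lambda_N(k)\left[1+O(N^{-1/2})\right]+O(1).
\label{key}
\end{equation}

Since $\Lambda_N\to\infty$, we arrive at the relativistic spectrum. \textit{For every $\ell\ge0$ and all values of $V_1,V_2,S_1,S_2,b$, an energy $E$ in the gap is a bound-state energy if and only if}
\begin{equation}
F(E)=\lim_{N\to\infty}\frac{p_N(E)}{L_N^{(k/2-1)}(-\sigma k)}=0,
\label{quant}
\end{equation}
\textit{or, equivalently, if and only if the sequence $p_N(E)$ is bounded. The unnormalized wavefunction is}
\begin{equation}
R(r)=\frac1r\sum_{N\ge\ell+1}p_N(E)\,w^N,\qquad \alpha r=\chi(w),
\label{wave}
\end{equation}
\textit{and the series converges for every $r>0$.}

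Equation (\ref{key}) also shows how to solve Eq.\,(\ref{quant}). If real zeros of $p_N$ accumulate at a point of the gap as $N\to\infty$, then $F$ vanishes there, so they produce no spurious levels. Conversely, let $E_*$ be a level, so that $\varphi=Gf_-$. With a dot for $\partial/\partial E$, Eq.\,(\ref{main}) gives
\[
(f_-\dot\varphi'-f_-'\dot\varphi)'=\dot Qf_-\varphi=-(\dot f_-\varphi'-\dot f_-'\varphi)' .
\]
The first bracket vanishes at the origin and the last one at infinity. Their sum is $2k\dot F$, whence
\begin{equation}
\dot F(E_*)=-\frac1{\alpha^2kG}\int_0^\infty(E_*-V)\varphi^2\,dx .
\label{charge}
\end{equation}
The integral is the Klein--Gordon charge of the state. Suppose that it is not zero, and evaluate Eq.\,(\ref{key}) at $E_*\pm H/\Lambda_N(k_*)$, where $k_*=k(E_*)$. At these points $\Lambda_N(k)\asymp\Lambda_N(k_*)$ for large $N$ by Eq.\,(\ref{perron}), with constants independent of $H$. For a sufficiently large constant $H$, the two values of $p_N$ therefore have opposite signs. Thus \textit{for each level of nonzero charge and all large $N$, the polynomial $p_N$ has a real zero $E^{(N)}$ with}
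\begin{equation}
E^{(N)}-E_*=O\!\left(N^{(3-k_*)/4}\,e^{-2\sqrt{\sigma k_*N}}\right).
\label{rate}
\end{equation}

The charge cannot vanish if there is a constant $E_0$ with $|V-E_0|\le|M+S|$ for all $r$. Indeed, Eq.\,(\ref{main}) implies $\int Q\varphi^2dx<0$ for a bound state, while
\[
\alpha^2Q=(M+S)^2-(V-E_0)^2+(E-E_0)^2-2(E-E_0)(E-V).
\]
Hence $(E-E_0)\int(E-V)\varphi^2dx>0$. Taking $E_0=-\tau M$, we see that Eq.\,(\ref{rate}) holds for every level when $V=\tau S$ with $|\tau|\le1$. This includes equal, opposite and purely scalar potentials.

For $\ell=0$, Eq.\,(\ref{jost}) reduces to $2kF=f_-(0)$. If in addition $S=V$, then $f_-$ is hypergeometric and Eq.\,(\ref{quant}) becomes the condition of Ref.\,[6].

\section{Galois approach to closed form solution}

We now ask when the series (\ref{wave}) can be summed. Let $z=e^{-2x}$ and $K=\mathbb C(x,z)$, and note that $\mathbb C(z)=\mathbb C(T)$. Let $K_1$ be obtained from $K$ by adjoining all solutions, with their derivatives, of finitely many homogeneous linear differential equations with coefficients rational in $x$. Let $K_2$ be obtained in the same way with coefficients rational in $T$. All functions are regarded as germs at a generic point.

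We say that a function is \textit{in closed form} if, for some $K_1$ and $K_2$, it can be reached from the compositum $K_1K_2$ by finitely many algebraic operations, integrations and exponentiations. This class contains the elementary functions, as well as the Bessel, Whittaker, hypergeometric and Heun functions of any argument algebraic in $x$ or algebraic in $T$. It contains every s-wave solution of Eq.\,(\ref{main}).

In this section $\ell\ge1$. We allow $Q$ to be any nonconstant polynomial in $T$ whose value $k^2$ at $T=1$ is not zero, and $b$ may be complex. A constant $Q=k^2>0$ has no bound states.

We need a local fact. Call a singular point of an equation $f''=qf$ \textit{apparent} if the squares of all solutions are meromorphic there. Then $q$ has at most a double pole, so in a local coordinate $\xi$ we may write
\[
q=\frac{d^2-1}{4\xi^2}+\sum_{j\ge-1}q_j\xi^j,\qquad \mathrm{Re}\,d\ge0 .
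\]
A series $\phi=\xi^{(1-d)/2}\sum_{n\ge0}c_n\xi^n$ with $c_0=1$ is a solution if
\begin{equation}
n(n-d)c_n=\sum_{j=-1}^{n-2}q_jc_{n-2-j}.
\label{local}
\end{equation}
By Frobenius theory, the point is apparent exactly when $d$ is a positive integer and the right-hand side for $n=d$ vanishes. We denote that right-hand side by $\Omega$.

If $\Omega=0$ and $q$ is varied with $d$ fixed, the first variation of $\Omega$ is
\begin{equation}
\Delta\Omega=\mathrm{Res}\,(\phi^2\Delta q).
\label{var}
\end{equation}
To see this, let $\psi$ be the series truncated after $n=d-1$. It satisfies $q\psi-\psi''=\xi^{(d-3)/2}[\Omega+O(\xi)]$. Vary this identity, multiply by $\phi$ and take residues. The term $\phi(q\Delta\psi-\Delta\psi'')=(\phi'\Delta\psi-\phi\Delta\psi')'$ has no residue, and $\phi(\phi-\psi)\Delta q$ is regular. This proves Eq.\,(\ref{var}).

We now move the centrifugal barrier relative to the potential and consider
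\begin{equation}
f''=\left[\frac{\gamma}{(x-c)^2}+Q\right]f .
\label{family}
\end{equation}
Put $s=x-b-i\pi/2$, so that $T=\coth s$. Then $Q$ has a pole at $s=0$, and the barrier is at $s=t$, where $t=c-b-i\pi/2$. We exclude $t\in i\pi\mathbb Z$. Let us find the consequences of either of the following assumptions:

(I) the point $s=t$ is apparent for uncountably many $t$;

(II) the point $s=0$ is apparent for uncountably many $t$.

First, the degree $D$ of $Q$ in $T$ must be two. In case (II) we know that $D\le2$, and $D=1$ would give $d=1$ and $\Omega=q_{-1}\ne0$. In case (I) we have $d=2\ell+1$, $q_{-1}=0$ and $q_j=Q^{(j)}(t)/j!$, with $Q$ regarded as a function of $s$. Thus $\Omega$ is meromorphic in $t$ and vanishes identically. By Eq.\,(\ref{local}), it is a sum of products $q_{m_1-2}\cdots q_{m_p-2}$ over the ordered decompositions $2\ell+1=m_1+\dots+m_p$ with all $m_i\ge2$. Since $n(n-d)<0$ for $0<n<d$, each coefficient has the sign $(-1)^{p-1}$. Each product has a pole of order $2\ell+1+(D-2)p$ at $t=0$. If $D=1$, the highest pole comes only from $q_{2\ell-1}$. If $D\ge3$, it comes only from the terms $q_0^{\ell-1}q_1$, whose coefficients have one sign. In neither case can it cancel.

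Hence $Q=AT^2+BT+C$ with $A\ne0$, and
\[
Q=\frac A{s^2}+\frac Bs+\left(C+\frac{2A}3\right)+\frac B3s+\frac A{15}s^2+\cdots .
\]
Let $\beta s^{m-2}$ be the first nonzero term after $A/s^2$. Then $m$ is $1$, $2$ or $4$, and $m=4$ means that $B=0$ and $C=-2A/3$. The rescaling $s\to ts$ turns the coefficient in Eq.\,(\ref{family}) into
\[
q^{(0)}+\beta t^ms^{m-2}+O(t^{m+1}),\qquad q^{(0)}=\frac{\gamma}{(s-1)^2}+\frac A{s^2}.
\]
The singular point in question is now $s_0=1$ in case (I) and $s_0=0$ in case (II). Its $\Omega$ is meromorphic in $t$, analytic at $t=0$, and identically zero. The order $t^0$ shows that $s_0$ is apparent for $q^{(0)}$. Let $\phi$ be a corresponding series solution at $s_0$. By Eq.\,(\ref{var}), the order $t^m$ gives
\begin{equation}
I(m)=0,\qquad\text{where}\quad I(n)=\mathrm{Res}_{s=s_0}\left(\phi^2s^{n-2}\right).
\label{Im}
\end{equation}

Define $\mu^2=1+4A$, with $\mathrm{Re}\,\mu\ge0$, and $\nu^2=\mu^2+4\gamma$. We claim that
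\begin{equation}
\mu\ \text{is rational, and}\ I(n)\ne0\ \text{for some integer}\ 1\le n<|\nu| .
\label{claim}
\end{equation}
In case (II), $\mu=d$ is a positive integer and $I(\mu)=1$, which proves the claim. In case (I), the equation $f''=q^{(0)}f$ has a solution $s^{(1+\mu)/2}(s-1)^{-\ell}\Pi(s)$ with $\Pi$ entire. Infinity is a regular singular point with growth exponents $(1\pm\nu)/2$. So $\Pi$ is a polynomial, and for one choice of the sign of $\nu$ we have $\nu-\mu=2j$ with $j$ an integer. Since $\nu^2-\mu^2=4\gamma\ne0$, it follows that $j\neq0$, $\mu=\gamma/j-j$ and $\nu=\gamma/j+j$. Thus $\mu$ is rational, and
\[
|\nu|-(2\ell+1)=\frac{(|j|-\ell)(|j|-\ell-1)}{|j|}\ge0 .
\]
Moreover $\phi^2$ has a pole of order $2\ell$ at $s=1$, so $I(n)$ is a polynomial in $n$ of degree exactly $2\ell-1$. It cannot vanish at all of $n=1,\dots,2\ell$. This proves (\ref{claim}).

In both cases the residues obey the same recurrence. The operator $\mathcal Dy=y'''-4q^{(0)}y'-2(q^{(0)})'y$ annihilates $\phi^2$ and is formally skew-adjoint. Therefore $\phi^2\mathcal Dy$ has no residue at $s_0$ for any polynomial $y$. For $n\ge2$ we choose
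\[
y=(s-1)\left(\frac{s^n}n-\frac{s^{n-1}}{n-1}\right).
\]
The terms of $\mathcal Dy$ that contain $\gamma$ add up to $-4\gamma s^{n-2}$. The rest of $\mathcal D$ sends $s^{j+1}$ to $j(j^2-\mu^2)s^{j-2}$. Consequently
\begin{equation}
(n^2-\nu^2)I(n)=\frac{2n-1}n\left[(n-1)^2-\mu^2\right]I(n-1)-\frac{n-2}{n-1}\left[(n-2)^2-\mu^2\right]I(n-2).
\label{rec}
\end{equation}
If $I(1)$ were zero, then $I(n)$ would vanish for all $1\le n<|\nu|$, contrary to (\ref{claim}). So $I(1)\ne0$. The cases $n=2,3,4$ of Eq.\,(\ref{rec}) give
\begin{subequations}
\begin{eqnarray}
(4-\nu^2)I(2)&=&\tfrac32(1-\mu^2)I(1)=-6A\,I(1),\label{r2}\\
(9-\nu^2)I(3)&=&\tfrac13(16-5\mu^2+\nu^2)I(2),\label{r3}\\
(16-\nu^2)I(4)&=&\tfrac74(9-\mu^2)I(3)-\tfrac23(4-\mu^2)I(2),\label{r4}
\end{eqnarray}
\end{subequations}
where Eq.\,(\ref{r2}) has been used in Eq.\,(\ref{r3}). The first relation shows that $I(2)\ne0$. Equation (\ref{Im}) thus forces $m=4$ and $I(4)=0$. Eliminating $I(3)$, we get $7(9-\mu^2)(16-5\mu^2+\nu^2)=8(4-\mu^2)(9-\nu^2)$, that is,
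\begin{equation}
(\mu^2-4)(\mu^2-9)=\gamma\,(3\mu^2-19).
\label{dioph}
\end{equation}

Being a rational root of a monic integer polynomial, $\mu$ is an integer. With $Y=3\mu^2-19$, Eq.\,(\ref{dioph}) becomes $(Y+7)(Y-8)=9\gamma Y$. Hence $Y$ divides $56$, and $\mu\le5$. The values $\mu=0,1,\dots,5$ give
\[
\gamma=-\tfrac{36}{19},\quad-\tfrac32,\quad0,\quad0,\quad\tfrac{84}{29},\quad6 .
\]
Only the last is of the form $\ell(\ell+1)$ with $\ell\ge1$, and it has $A=6$. Each of (I) and (II) therefore implies
\begin{equation}
\ell=2,\qquad Q=6T^2-4 .
\label{exc}
\end{equation}

To pass from this local result to closed forms, we use three standard facts of Picard--Vessiot theory.$^{[15]}$ They hold over any differential field with constants $\mathbb C$.

(a) The Galois group of $f''=qf$ is an algebraic subgroup of $SL_2(\mathbb C)$. If it is a proper subgroup, the Riccati equation $u'+u^2=q$ has a solution algebraic over the field. If it is the whole group, no nonzero solution can be reached from the field by algebraic operations, integrations and exponentiations.

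(b) The elements of a Picard--Vessiot extension fixed by its Galois group are those of the base field. An intermediate field that is itself a Picard--Vessiot extension corresponds to a normal subgroup.

(c) Every differential automorphism of such an intermediate field over the base extends to the whole extension.

Since $z'=-2z$ and $x''=0$, the fields $K\subset K_1$ are Picard--Vessiot over $\mathbb C(x)$, and $K\subset K_2$ are Picard--Vessiot over $\mathbb C(z)$. As $x$ and $z$ are algebraically independent, $K$ has the differential automorphisms $z\mapsto\epsilon z$ with $x$ fixed and $x\mapsto x-c$ with $z$ fixed. The first changes $b$ in Eq.\,(\ref{main}) by $\frac12\ln\epsilon$, and the second turns Eq.\,(\ref{main}) into Eq.\,(\ref{family}). Suppose now that Eq.\,(\ref{exc}) does not hold, so that (I) and (II) are both false.

We show first that the group of Eq.\,(\ref{main}) over $K$ is $SL_2(\mathbb C)$. Otherwise, by (a), there is an irreducible polynomial $P(x,z,u)$, of positive degree in $u$, all of whose roots $u$ solve the Riccati equation. The roots of $P(x,\epsilon z,u)$ then solve the Riccati equation with the shifted $b$. They define a finite set of lines in the space of solutions, and continuation around $x=0$ permutes these lines.

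Since (I) is false, for all but countably many $\epsilon$ this continuation is a unipotent matrix different from the identity. Its only finite orbit on lines is the line of the regular solution $\varphi_\epsilon$. Hence $P(x,\epsilon e^{-2x},\varphi_\epsilon'/\varphi_\epsilon)=0$. Let $\epsilon\to0$ through such values. Then $Q\to k^2$ uniformly near $x=0$, and $\varphi_\epsilon$ tends to a multiple $\varphi_0$ of $\sqrt x\,J_{\ell+1/2}(ikx)$. We obtain $P(x,0,\varphi_0'/\varphi_0)=0$. The polynomial $P(x,0,u)$ is not zero, because $z$ does not divide $P$. So $\varphi_0'/\varphi_0$ would be an algebraic function. This is impossible, since the Bessel function has infinitely many zeros.

By (b), the group over $K_2$ is a normal subgroup of $SL_2(\mathbb C)$. If it were proper, it would lie in $\{\pm1\}$, and the squares of all solutions of Eq.\,(\ref{main}) would belong to $K_2$. By (c), the map $x\mapsto x-c$ extends to $K_2$, so the same would hold for Eq.\,(\ref{family}) with every $c$. But the elements of $K_2$ continue meromorphically along all paths that avoid a fixed discrete set. The point $x=c$ would then be apparent for all but countably many $c$, which is (I). So the group over $K_2$ is $SL_2(\mathbb C)$.

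The same argument applies to $K_1$. Here $z\mapsto\epsilon z$ extends to $K_1$ and moves the pole of $Q$ to an arbitrary position, while the elements of $K_1$ continue meromorphically outside a fixed finite set. A proper subgroup would give (II). So the group over $K_1$ is also $SL_2(\mathbb C)$.

Finally, consider the Galois group over $K$ of the field generated by $K_1$, $K_2$ and the solutions of Eq.\,(\ref{main}). Let $N_1$ and $N_2$ be its normal subgroups fixing $K_1$ and $K_2$. Each acts on the solutions as the whole of $SL_2(\mathbb C)$. The commutator $[N_1,N_2]$ lies in $N_1\cap N_2$, and $SL_2(\mathbb C)$ equals its own commutator subgroup. Hence the group over $K_1K_2$ is $SL_2(\mathbb C)$, and by (a) no nonzero solution is in closed form.

It remains to solve the exceptional case (\ref{exc}), in which $k=\sqrt2$. Put
\[
g=e^{-kx}(3T^2+3kT+1),\qquad h=e^{-kx}(3T+2k).
\]
From $T'=1-T^2$ we find $h'=-g$ and $g'=e^{-kx}(2k-6kT^2-6T^3)$, and then $g''=Qg$ and $3g'+Qh+2kg=0$. For $f=(k/3+1/x)g+h/x^2$ these identities give
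\[
f''-\left(\frac6{x^2}+Q\right)f=-\frac{3g'+Qh+2kg}{x^2}-\frac{4(g+h')}{x^3}=0 .
\]
We have thus proved that \textit{for $\ell\ge1$, Eq.\,(\ref{main}) has a nonzero solution in closed form if and only if $\ell=2$ and $Q=6T^2-4$.} Both $6/x^2$ and $6T^2-4$ are degenerations of the Lam\'{e} potential $6\wp$. Sums of two such potentials are known from the stationary Sawada--Kotera equation.$^{[16]}$

The solution just found is the one that decays at infinity. The exponents at the origin are $-2$ and $3$, so it is regular exactly when $h(0)=0$. This means $\tanh b=2\sqrt2/3$, or $b=\ln(3+2\sqrt2)$. For the potentials (\ref{pot}), Eq.\,(\ref{exc}) requires
\[
(M-E+S+V)(M+E+S-V)=\alpha^2(6T^2-4).
\]
Either one factor is constant or both are linear in $T$. Comparing coefficients leaves three possibilities:
\begin{subequations}
\label{cases}
\begin{eqnarray}
&&S=V,\quad V_2=0,\quad E^2=M^2-2\alpha^2,\quad (M+E)V_1=-3\alpha^2;\\
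&&S=-V,\quad V_2=0,\quad E^2=M^2-2\alpha^2,\quad (M-E)V_1=3\alpha^2;\\
&&S_1=V_1=0,\quad E^2=M^2+4\alpha^2,\quad S_2^2-V_2^2=6\alpha^2,\quad MS_2+EV_2=0 .
\end{eqnarray}
\end{subequations}
In each of them $k^2=2$, so a real $E$ lies in the gap. Therefore \textit{a bound state of Eqs.\,(\ref{kg}) and (\ref{pot}) with $\ell\ge1$ is in closed form if and only if $\ell=2$, $b=\ln(3+2\sqrt2)$ and one of Eqs.\,(\ref{cases}) holds. Its unnormalized wavefunction is then}
\begin{equation}
R(r)=\frac{e^{-\sqrt2\,\alpha r}}{r}\left[\left(\frac{\sqrt2}3+\frac1{\alpha r}\right)\left(3T^2+3\sqrt2\,T+1\right)+\frac{3T+2\sqrt2}{\alpha^2r^2}\right].
\label{dwave}
\end{equation}
In particular, the standard Eckart potential ($b=0$) has no closed-form bound state with $\ell\ge1$ for any values of the couplings. No such state has a closed-form superpotential $-f'/f$ either.

\section{Conclusions}

We have determined the bound states of the Klein--Gordon equation with independent scalar and vector Eckart potentials in every partial wave, keeping the true centrifugal term and the boundary condition at the origin. The polynomials $p_N$ give both the quantization condition and the wavefunctions, and their zeros approach every level of nonzero charge faster than any power of $1/N$. For $\ell\ge1$ the series cannot be summed in closed form, except for the d-wave state (\ref{dwave}).

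The classification of closed forms requires only that the effective potential be a polynomial in $\tanh(\alpha r-b)$, with $b$ possibly complex. It therefore also applies, at every energy other than the threshold, to the Schr\"{o}dinger and Klein--Gordon equations with Hulth\'{e}n, Woods--Saxon, Manning--Rosen and Rosen--Morse potentials. For this whole family it proves the usual statement that only the s-wave is solvable in closed form, with Eq.\,(\ref{exc}) as the single exception.

\end{document}
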